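# A short proof of the price of selection in differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bafna and Ullman proved that privately selecting the top $k$ of $d$ attributes, with error a constant factor below the sampling error, requires $\Omega(k\log d)$ rows. They did so by showing that any accurate answer on a random dataset identifies almost every row. We give a short, self-contained proof. The identified rows and the selected columns form a submatrix with a large sum, and a random matrix has no such submatrix unless it uses almost all the rows. The argument needs no conditioning, negative dependence or fingerprinting lemma. It also covers a wider range of parameters and gives the asymptotically exact trade-off between accuracy and privacy on uniform data.

## 1. Introduction

### Setting

A dataset is a matrix $X\in\{\pm1\}^{n\times d}$ with rows $x_1,\dots,x_n$. Let $q_j$ be the mean of column $j$, and let $q_{(k)}$ be the $k$-th largest column mean. A *$k$-set* is a set of $k$ columns. It is *$\alpha$-accurate* if each of its columns has $q_j\ge q_{(k)}-\alpha$. For $R\subseteq[n]$ and a $k$-set $S$, put
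$$
X(R,S)=\sum_{i\in R}\sum_{j\in S}X_{ij},\qquad \operatorname{err}(S)=q_{(k)}-\frac{X([n],S)}{nk}.
$$
Every $\alpha$-accurate set has $\operatorname{err}(S)\le\alpha$. Throughout, $2k<d$ and
$$
L=\ln\frac{d}{2k},\qquad \gamma=\sqrt{\frac{2L}{n}}.
$$

An algorithm $M$ is *$(\varepsilon,\delta)$-differentially private* (DP) [3] if $\Pr[M(X)\in E]\le e^\varepsilon\Pr[M(X')\in E]+\delta$ for all events $E$ and all $X,X'$ differing in one row. We assume that algorithms always output $k$-sets. Replacing any other output by $\{1,\dots,k\}$ harms neither privacy nor accuracy.

We use the inner product attack of [1, 4]. Given $\rho\in(0,1)$, say that $S$ *traces* $y\in\{\pm1\}^d$ if
$$
\sum_{j\in S}y_j>\tau:=\sqrt{2k\ln(1/\rho)}.
$$
Let $p(S)$ be the fraction of the rows of $X$ that $S$ traces.

### Previous results

The main theorem of Bafna and Ullman has a headline form and a precise form. We follow the numbering of their arXiv version.

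**Theorem A** ([1, Theorem 1.1]). *For $k=d^{o(1)}$ there are $n=\Omega(k\log d)$ and $\alpha=\Omega(\sqrt{\log(d)/n})$ such that no DP algorithm outputs an $\alpha$-accurate set with high probability on every $X\in\{\pm1\}^{n\times d}$.*

Here both $\varepsilon$ and $\delta$ may be constants.

**Theorem B** ([1, Theorem 4.1]). *For every $\rho\in(0,1)$ there are $C,C'\in(0,1)$ with the following property. Suppose that $d$ is sufficiently large and*
$$
d\le 2^{Cn},\qquad k\le d^C,\qquad n=C'kL,\qquad \alpha\le C\sqrt{L/n}.
$$
*Let $M$ output an $\alpha$-accurate set with probability at least $1-\rho$ on every input. If $X$ and $y$ are uniform and independent, then*

1. *$\Pr[M(X)\text{ traces }y]\le\rho$;*
2. *$\Pr[\,p(M(X))<1-e^2\rho\,]<2\rho+2e^{-k/6}$.*

The proof in [1] bounds the number of columns that are nearly in the top $k$ and conditions on the set of those columns. This makes the rows dependent. The proof then passes by monotonicity to columns with a fixed sum, proves a correlation inequality for their entries, and applies a Hoeffding bound for dependent variables [7]. It ends with a union bound over outputs and sets of untraced rows. I know of no other proof of Theorem B.

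Steinke and Ullman [8] later proved that $n=\Omega(\sqrt k\log d)$ is necessary even for constant error. They use a fingerprinting lemma for Beta priors; see [2] for an extension and [5] for a recent exposition. Their bound reaches large errors, which neither [1] nor this paper treats. However, it is stated for $\delta=1/(nd)$ rather than constant $\delta$, and it does not show that almost every row is traced.

In stochastic convex optimization, Voitovych et al. [10] trace a constant fraction of the sample. They combine fingerprinting lemmas, a chaining bound on the sum of squared scores, and the Paley–Zygmund inequality.

### What is new

We give a short proof of the following statement, which implies Theorems A and B.

**Theorem 1.** *Let $\eta,\rho\in(0,1)$ and $K=100\,\eta^{-2}\ln(e/\rho)$. Suppose that*
$$
L\ge K\qquad\text{and}\qquad KL\le n\le kL/K. \tag{1}
$$
*If $X$ is uniform, then with probability at least $1-2e^{-k/4}$, every $k$-set $S$ satisfies*
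$$
\sqrt{p(S)}\ \ge\ 1-\frac{\operatorname{err}(S)}{\gamma}-4\eta .
$$

The idea is as follows. An accurate set of columns has total sum about $k\sqrt{2nL}$. The untraced rows contribute little to this sum, by the definition of tracing. But no $m\times k$ submatrix has sum much above $k\sqrt{2mL}$. So the number $m$ of traced rows is nearly $n$.

The simplification comes from bounding the sum of the *traced* rows from above, where [1] bounds the probability that many rows are *untraced*. Our bound can be proved in the original matrix, whose entries are independent. This removes the count of nearly top columns, the conditioning, the monotonicity step, the correlation inequality and the dependent Hoeffding bound.

Theorem 1 is also more general than Theorem B:

- It allows $k$ up to a constant multiple of $d$, and a range of values of $n$.
- It needs accuracy only on average over the selected columns.
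- It applies to error $a\gamma$ for every fixed $a<1$. The resulting traced fraction, $(1-a)^2-o(1)$, gives a sharp privacy threshold (Proposition 6).

The hard distribution, the attack and the use of a union bound over row and column sets come from [1]. The two lemmas below are standard in kind. Lemma 2 is the usual first-moment bound for large-average submatrices (compare [9]). Lemma 3 is an explicit version of [1, Claim 4.2], which rests on a binomial tail estimate quoted from [6]; we prove it directly by Cramér's change of measure. The principle that a bound holding uniformly over all outputs forces a large total score to spread over many rows also appears in [10].

### Tools

Besides Markov's and Chebyshev's inequalities, we use only two facts.

- **Hoeffding.** If $Z$ is a sum of $N$ independent $\pm1$-valued variables and $t\ge0$, then $\Pr[Z-\mathbb EZ\ge t]\le e^{-t^2/(2N)}$. The same bound holds for the lower tail.
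- **Chernoff.** A binomial variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

## 2. Proof of Theorem 1

In this section $X$ is uniform.

**Lemma 2 (no heavy submatrix).** *Assume (1). With probability at least $1-e^{-k}$, every $R\subseteq[n]$ and every $k$-set $S$ satisfy*
$$
X(R,S)\le(1+\eta)\,k\sqrt{2|R|L}.
$$

*Proof.* By Hoeffding, a fixed pair $(R,S)$ violates this with probability at most $e^{-(1+\eta)^2kL}\le e^{-(1+2\eta)kL}$. There are at most $2^n(ed/k)^k\le e^{n+kL+2k}$ pairs. By (1), $n\le\eta kL$ and $3k\le\eta kL$, so the union bound is at most $e^{-k}$. ∎

**Lemma 3 ($k$ heavy columns).** *Let $\eta\in(0,1)$, $L\ge100/\eta^2$ and $n\ge100L/\eta^2$. With probability at least $1-e^{-k/4}$, we have $q_{(k)}\ge(1-2\eta)\gamma$.*

*Proof.* Put $\lambda=(1-\eta)\gamma$, and note that $\gamma^2\le\eta^2/50$. Let $P$ be the uniform law on $\{\pm1\}^n$, and let $Q$ be the law of $n$ independent signs with mean $\lambda$. Let $W$ be the set of $z$ with $|\sum_i z_i-\lambda n|\le2\sqrt n$. By Chebyshev, $Q(W)\ge3/4$.

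Since $\ln(1+u)\le u-u^2/2+u^3/3$ for $u>-1$, every $z\in W$ satisfies
$$
\ln\frac{Q(z)}{P(z)}=\sum_i\ln(1+\lambda z_i)
\le\Big(\lambda+\frac{\lambda^3}{3}\Big)\sum_i z_i-\frac{n\lambda^2}{2}
\le\frac{n\lambda^2}{2}+\frac{n\lambda^4}{3}+3\lambda\sqrt n .
$$
The three terms on the right are at most $(1-\eta)L$, $\;2L\gamma^2/3\le\eta L/4$, and $3\sqrt{2L}\le\eta L/2$, respectively. Their sum is at most $L-\eta L/4\le L-1$. Hence $P(W)\ge\frac34e^{1-L}\ge 2k/d$.

By Chernoff, with probability at least $1-e^{-k/4}$ at least $k$ columns of $X$ lie in $W$. Each has mean at least $\lambda-2/\sqrt n=(1-\eta-\sqrt{2/L})\gamma\ge(1-2\eta)\gamma$. ∎

**Proof of Theorem 1.** With probability at least $1-2e^{-k/4}$, the conclusions of both lemmas hold. Let $S$ be any $k$-set, and let $R$ be the set of rows it traces. Every other row contributes at most $\tau$ to $X([n],S)$, so
$$
nk\big((1-2\eta)\gamma-\operatorname{err}(S)\big)\ \le\ X([n],S)\ \le\ X(R,S)+n\tau\ \le\ (1+\eta)k\sqrt{2|R|L}+n\tau .
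$$
Divide by $nk\gamma=k\sqrt{2nL}$. By (1), $\tau/(k\gamma)=\sqrt{n\ln(1/\rho)/(kL)}\le\eta$. Therefore
$$
1-2\eta-\frac{\operatorname{err}(S)}{\gamma}\ \le\ (1+\eta)\sqrt{p(S)}+\eta\ \le\ \sqrt{p(S)}+2\eta. \qquad ∎
$$

## 3. Deducing Theorems A and B

**Proof of Theorem B.** For part 1, fix $M(X)$ and apply Hoeffding to $y$. The bound is $e^{-\tau^2/(2k)}=\rho$.

For part 2, take $\eta=\rho/10$ and $C=C'=1/K$. Then $n=kL/K$ and $L\le\ln d\le n/K$. Also $L\ge(1-C)\ln d-\ln2\ge K$ for large $d$. So (1) holds, and $\alpha\le\eta\gamma$. If $M(X)$ is $\alpha$-accurate and the conclusion of Theorem 1 holds, then
$$
p(M(X))\ge(1-5\eta)^2\ge1-\rho .
$$
This fails with probability at most $\rho+2e^{-k/4}<2\rho+2e^{-k/6}$. ∎

For Theorem A we use the standard link between tracing and privacy. Let $X$ have i.i.d. rows and let $M$ be $(\varepsilon,\delta)$-DP. Consider a test, possibly randomized, that for each fixed $S$ accepts $(y,S)$ with probability at most $\rho$ when $y$ is a fresh row. Then
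$$
\frac1n\sum_{i=1}^n\Pr\big[\text{the test accepts }(x_i,M(X))\big]\le e^\varepsilon\rho+\delta. \tag{2}
$$
To see this, let $X'$ be $X$ with row $i$ resampled. Since $M(X')$ is independent of $x_i$, the test accepts $(x_i,M(X'))$ with probability at most $\rho$. Now apply the definition of DP for each fixed value of $X$, $X'$ and the test's coins, and average.

The next corollary contains Theorem A, because $k=d^{o(1)}$ gives $k=o(d)$ and $L\sim\ln d$.

**Corollary 4.** *Let $\varepsilon,\delta,\beta\ge0$ with $\delta+\beta<1$. There is $c>0$ such that, whenever $1\le k\le cd$, some $n\ge ckL$ has the following property. No $(\varepsilon,\delta)$-DP algorithm achieves $\operatorname{err}\le\alpha:=c\sqrt{L/n}$ with probability at least $1-\beta$ on every $X\in\{\pm1\}^{n\times d}$.*

*Proof.* Choose $\eta=\rho\in(0,1/5)$ so small that
$$
(1-\beta-\eta)(1-5\eta)^2>e^\varepsilon\rho+\delta. \tag{3}
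$$
Let $K$ be as in Theorem 1 and put $c=e^{-K}/2$, so that $L\ge K$. Suppose that $M$ is such an algorithm for the value of $n$ chosen below.

*Case $k\ge2K^2$.* Take $n=\lfloor kL/K\rfloor\ge kL/(2K)$ and let $X$ be uniform. Then (1) holds, $\alpha\le\eta\gamma$, and $2e^{-k/4}\le\eta$. By Theorem 1, $\mathbb E\,p(M(X))$ is at least the left side of (3). This contradicts (2).

*Case $k<2K^2$.* Here $k$ is bounded, so all-ones columns suffice. Take $n=\lfloor L/(2\ln(1/\eta))\rfloor$. Then $n\ge L/K\ge ckL$ and $\alpha\le c\sqrt K\le\eta$. Let the entries of $X$ be independent, each equal to $+1$ with probability $\eta$.

The expected number of all-ones columns is $d\eta^n\ge2ke^{L/2}$. By Chernoff, $q_{(k)}=1$ except with probability at most $\exp(-e^{L/2}/4)\le\eta$. So with probability at least $1-\beta-\eta$, at least a $1-\eta/2$ fraction of the entries in the selected columns equal $+1$.

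Consider the test that picks a uniform $j\in S$ and accepts if $y_j=+1$. It accepts a fresh row with probability $\eta=\rho$. But the left side of (2) is at least $(1-\beta-\eta)(1-\eta/2)$, which exceeds $e^\varepsilon\rho+\delta$ by (3). ∎

## 4. Complements

The proofs of Theorems A and B are complete, and they use nothing from this section.

### The exact top $k$

For completeness we also recover the other tracing theorem of [1]. The argument is theirs, with a simpler conditioning.

**Proposition 5** ([1, Theorem 3.1]). *There is an absolute constant $C>0$ with the following property. Suppose that $d\le2^{Cn}$, $k\le Cd$ and $kL\ge8n\ln(1/\rho)$. Let $X$ be uniform, and let $T$ be its set of top $k$ columns, with ties broken lexicographically. Then $T$ traces a fresh row with probability at most $\rho$. For each $i$, it fails to trace $x_i$ with probability less than $\rho+e^{-k/4}$.*

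*Proof.* The first claim is Hoeffding, as before. For small $C$, Lemma 3 applies with $\eta=1/10$. So, except with probability $e^{-k/4}$,
$$
q_{(k)}\ge0.8\gamma>\sqrt{L/n}\ge2\tau/k .
$$
Condition on any values of all the column means for which this holds. Then $T$ is fixed, and the entries of $x_i$ are independent with means $q_j$. The sum $\sum_{j\in T}X_{ij}$ has mean greater than $2\tau$. By Hoeffding, it is at most $\tau$ with probability less than $\rho$. ∎

### The trade-off is sharp

**Proposition 6.** *Fix $a,\beta,\delta\in(0,1)$ and $\varepsilon\ge0$, and let $L$, $n/L$ and $kL/n$ tend to infinity. Consider the task of achieving $\operatorname{err}\le a\gamma$ with probability at least $1-\beta$, over a uniform $X$ and the algorithm's coins.*

1. *If $\delta<(1-\beta)(1-a)^2$, then eventually no $(\varepsilon,\delta)$-DP algorithm solves the task.*
2. *If $\delta>(1-\beta)(1-a)^2$, then eventually some $(0,\delta)$-DP algorithm solves it.*

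*Proof.* For any fixed $\eta$ and $\rho$, condition (1) eventually holds. Also $k\to\infty$.

For part 1, let $\eta<(1-a)/4$. If an $(\varepsilon,\delta)$-DP algorithm solves the task, then Theorem 1 and (2) give
$$
(1-\beta-2e^{-k/4})(1-a-4\eta)^2\le e^\varepsilon\rho+\delta .
$$
For small enough $\eta$ and $\rho$, this is eventually false.

For part 2, choose $b\in(1-\beta,1)$ and $r\in((1-a)^2,1)$ with $br<\delta$. With probability $1-b$, output a fixed set. Otherwise choose a uniform set $R$ of $\lceil rn\rceil$ rows, and output the set $S$ of the top $k$ columns on those rows. Eventually each row is read with probability at most $\delta$, so the algorithm is $(0,\delta)$-DP.

Fix $R$ and a small $\eta$. The following hold with probability $1-o(1)$:

- $X(R,S)\ge(1-2\eta)\sqrt r\,nk\gamma$, by Lemma 3 applied to the rows in $R$.
- $X([n]\setminus R,S)\ge-\eta nk\gamma$, by Hoeffding, since the other rows are independent of $S$.
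- $q_{(k)}\le(1+\eta)\gamma$, by Lemma 2 applied to all rows and the top $k$ columns.

Together they give $\operatorname{err}(S)\le(1-\sqrt r+4\eta)\gamma$, which is at most $a\gamma$ for small $\eta$. The success probability is therefore at least $b-o(1)$, which eventually exceeds $1-\beta$. ∎

### The dependence on $\rho$

Theorem B leaves its constants unspecified, and ours were chosen for brevity. The proof in [1] yields $n$ close to $kL/(4\ln(1/\rho))$, with error of order $\gamma\rho/\ln(1/\rho)$. This dependence on $\rho$ can also be obtained without conditioning, by replacing Lemma 2 with an exponential moment.

**Proposition 7.** *Let $0<\rho\le1/3$ and $\eta=\rho/(56\ln(1/\rho))$. Assume the hypotheses of Lemma 3, and that*
$$
\frac{kL}{8\ln(1/\rho)}\le n\le\frac{(1-3\eta)^2kL}{4\ln(1/\rho)}.
$$
*If $X$ is uniform, then with probability at least $1-2e^{-k/4}$, every $k$-set $S$ with $\operatorname{err}(S)\le\eta\gamma$ has $p(S)\ge1-3\rho$.*

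*Proof.* Put $\lambda=(1-3\eta)\gamma$. The upper bound on $n$ says that $k\lambda^2/8\ge\ln(1/\rho)$, or equivalently $\tau\le k\lambda/2$. Fix $S$ and let $Z$ be the sum of one row over $S$. Since $\mathbb Ee^{tZ}=(\cosh t)^k\le e^{kt^2/2}$,
$$
\mathbb E\big[e^{\lambda Z}\mathbf 1_{Z\le\tau}\big]\le e^{\lambda\tau/2}\,\mathbb Ee^{\lambda Z/2}\le e^{3k\lambda^2/8}\le\rho\,e^{k\lambda^2/2}.
$$
Hence $\mathbb E\exp(\lambda Z+\mathbf 1_{Z\le\tau})\le(1+(e-1)\rho)e^{k\lambda^2/2}\le e^{k\lambda^2/2+2\rho}$. The rows are independent, so Markov's inequality gives
$$
\Pr\big[X([n],S)\ge nk\lambda\ \text{ and }\ p(S)<1-3\rho\big]\le e^{-nk\lambda^2/2-\rho n}\le e^{-(1+\eta)kL}.
$$
The last step uses $nk\lambda^2/2\ge(1-6\eta)kL$ and $\rho n\ge7\eta kL$. Summing over the at most $e^{kL+2k}$ sets $S$ gives at most $e^{-k}$. Finally, on the event of Lemma 3, every $S$ with $\operatorname{err}(S)\le\eta\gamma$ has $X([n],S)\ge nk\lambda$. ∎
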